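\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{oss}[lem]{Remark}

\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\gog}{\mathfrak g}
\newcommand{\goq}{\mathfrak q}
\newcommand{\ol}{\overline}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\car}{char}

\title[The Bruhat order on arbitrary symmetric varieties]{The Bruhat order on arbitrary symmetric varieties\\ and on their wonderful compactifications}
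\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic different from $2$, let $K$ be a symmetric subgroup and let $B$ be a Borel subgroup. We give a closed formula for the closure of any $B$-orbit in $G/K$, and in the wonderful compactification of $G/K$, in terms of orthogonal roots and of the Bruhat order of the Weyl group. Neither the formula nor its proof depends on the type of $(G,K)$. We also show that, inside an orbit closure, the orbits with a given Springer involution are described by a convex set of Weyl chambers.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$ with $\car\Bbbk\neq2$. Let $\vt$ be an involution of $G$, let $K$ be a subgroup such that $(G^\vt)^0\subset K\subset G^\vt$, and consider the \emph{symmetric variety} $X=G/K$. A Borel subgroup $B$ has finitely many orbits in $X$. Their \emph{Bruhat order} is defined by $\calO\leq\calO'$ if $\calO\subset\ol{\calO'}$. It is also the closure order of the $K$-orbits in the flag variety, on which the Kazhdan--Lusztig theory of real reductive groups is built.

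Our purpose is to express this order through the Bruhat order of the Weyl group, for every pair $(G,K)$, and to do the same for the wonderful compactification of $X$.

Richardson and Springer \cite{RS1,RS3} showed that the Bruhat order on $X$ can be recovered from the action of the minimal parabolic subgroups (see also \cite{Ma2,Ye}). Their description is recursive: two orbits are compared by following sequences of auxiliary orbits. Direct descriptions are known in special cases. For $\mathrm{SL}_{2n+1}/\mathrm{SO}_{2n+1}$ and $\mathrm{SL}_{2n}/\mathrm{Sp}_{2n}$ they are already in \cite{RS1}, and Wyser \cite{Wy} treated $\mathrm{GL}_{p+q}/\mathrm{GL}_p\times\mathrm{GL}_q$. Gandini and Maffei \cite{GM} settled all the Hermitian symmetric varieties by proving a conjecture of Richardson and Ryan \cite[Conjecture 5.6.2]{RS2}. In that case $K$ is the intersection of two opposite parabolic subgroups, and the criterion is stated in terms of the two resulting projections of $X$. These have no counterpart for a general $K$.

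Choose $B$ and a maximal torus $T\subset B$ to be $\vt$-stable. Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, the positive roots and the simple roots, let $\rho$ be the half-sum of $\Phi^+$, and let $W$ be the Weyl group. Denote by $W^\vt$ the centralizer of $\vt$ in $W$, and by $W_K\subset W^\vt$ the image of $N_K(T)$. A root fixed by $\vt$ is \emph{imaginary}. It is \emph{compact} or \emph{noncompact} according as $\vt$ acts by $1$ or by $-1$ on its root space. We say that two orthogonal roots are \emph{linked} if their sum is a root.

\begin{dfn}
A \emph{Cayley sequence} is a sequence $S=(\gamma_1,\dots,\gamma_r)$ of pairwise orthogonal imaginary roots, possibly empty, such that $\gamma_i$ is noncompact if and only if it is linked to an even number of the roots $\gamma_1,\dots,\gamma_{i-1}$.
\end{dfn}

If $\Phi$ is simply laced, this is just an ordered set of orthogonal noncompact roots. Let $\sigma_S$ be the product of the reflections $s_{\gamma_i}$, set $\tau_S=\sigma_S\vt$, and let $W_S$ be the Weyl group of the root system $\Phi_S=\{\alpha\in\Phi:\tau_S\alpha=-\alpha\}$. The Cayley transforms along $S$ produce a point $x_S\in X$. Every $B$-orbit has the form $Bvx_S$ with $v\in W$, and
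\begin{equation}\label{eq:equiv}
Bux_R=Bvx_S\quad\Longleftrightarrow\quad k(\mQ R)=\mQ S\ \text{ and }\ u\in vW_Sk\quad\text{for some }k\in W_K .
\end{equation}
This is a form of the classical parametrization of Matsuki \cite{Ma1} and Springer \cite{Sp1}. To describe the order we single out some of the pairs which represent an orbit. The following definition is modelled on the admissible pairs of \cite{GM}.

\begin{dfn}\label{dfn:adm}
Let $z\in W^\vt$, let $u\in W$ and let $R=(\gamma_1,\dots,\gamma_r)$ be a Cayley sequence. The pair $(u,R)$ is \emph{$z$-admissible} if $z\gamma_i>0$ and $u\gamma_i<0$ for all $i$, and if $z(\gamma_j-\gamma_i)>0$ whenever $i<j$ and $\gamma_i,\gamma_j$ are linked.
\end{dfn}

Given $v\in W$ and a Cayley sequence $S$, consider the weight
\[
\beta=v^{-1}\rho+\tau_Sv^{-1}\rho .
\]
Let $z$ be the shortest element of $W$ such that $z\beta$ is dominant; it lies in $W^\vt$. Let $a$ be the longest element of $v\Stab_W(\beta)z^{-1}$. We call $(z,a)$ the \emph{Schubert datum} of $(v,S)$. The following is our main result.

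\begin{teo}[Theorem \ref{teo:main}]\label{teo:A}
Let $(z,a)$ be the Schubert datum of $(v,S)$. Then
\[
\ol{Bvx_S}=\bigcup Bux_R ,
\]
where the union runs over the $z$-admissible pairs $(u,R)$ such that $uz^{-1}\leq a$.
\end{teo}

Together with \eqref{eq:equiv}, this describes the Bruhat order on $X$ in terms of roots and Weyl group elements alone. In the simply laced case admissibility can be removed from the statement.

\begin{cor}[Corollary \ref{cor:ADE}]
Suppose that $\Phi$ is simply laced, and let $(z,a)$ be the Schubert datum of $(v,S)$. Then $Bux_R\subset\ol{Bvx_S}$ if and only if there exist $w\in W_R$ and $k\in W_K$ such that
\[
u\,w\,\sigma_{R'}\,k\,z^{-1}\leq a\qquad\text{for all }R'\subset R .
\]
\end{cor}

Every orbit closure is known to have the form $\ol{BaB}zK/K$ for some $a\in W$ and $z\in W^\vt$ (see \cite{Sp1,Ma2,GiM}). Our choice of $(z,a)$ comes from the $\vt$-stable parabolic subgroups familiar from cohomological induction \cite{Vo}. The new point is to determine which orbits such a variety contains, or equivalently which $K$-orbits meet a Schubert variety of a $\vt$-stable Borel subgroup. Evens and Lu \cite{EL} studied this question by means of paths in the set of orbits. We answer it for all $a$ and $z$ in Theorem \ref{teo:schubert}.

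Suppose now that $G$ is adjoint and $K=G^\vt$, and let $\ol X$ be the wonderful compactification of $X$ \cite{DP,DS}. Its $B$-orbits are indexed by triples $[I,w,\calO]$. Here $I\subset\Delta$ labels a $G$-orbit, $w\in W$ is minimal in its coset modulo the parabolic subgroup $W_I$, and $\calO$ is a $B$-orbit of $X$ whose orbit under the parabolic subgroup $P_I$ is open. Denote by $*$ the Demazure product on $W$.

\begin{teo}[Theorem \ref{teo:wond}]\label{teo:B}
Let $(z,a)$ be the Schubert datum of $(v,S)$. Then $[J,w',\calO']$ lies in the closure of $[I,w,Bvx_S]$ if and only if $J\subset I$, $w\leq w'$, and $\calO'=Bux_R$ for a $z$-admissible pair $(u,R)$ such that
\[
uz^{-1}\leq d^{-1}*a,\qquad\text{where }d=\max\{y\in W_I:wy\leq w'\}.
\]
\end{teo}

For the compactification of a group, the closure order was found by Springer \cite{Sp2}. The $B$-orbits in $\ol X$ were studied further in \cite{Br,Sp3}, and in \cite{BCJ} for complete quadrics. The passage from $X$ to $\ol X$ uses the standard methods of these papers.

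Unlike the criterion of Richardson and Ryan, Theorem \ref{teo:A} does not prescribe the representative of the smaller orbit. In this respect it resembles the formulas of \cite{Sp2} and \cite{CFG}, and in the Hermitian case the criterion of \cite{GM} remains the simpler one. That criterion can be phrased so as to make sense for every $K$, but it is then false, as we show in Subsection \ref{ex:SO7}. One of its features does persist. In the Hermitian case, the closed orbits contained in an orbit closure form an interval. The general statement concerns the involution $\tau$ of $\Phi$ that Springer attaches to an orbit, which for $Bvx_S$ equals $v\tau_Sv^{-1}$.

\begin{teo}[Theorem \ref{teo:convex}]\label{teo:C}
Suppose that $Bux_R\leq\calO'$, set $\tau=u\tau_Ru^{-1}$ and let $\Phi^\tau$ be the set of roots fixed by $\tau$. There is a subset $N\subset\Phi^\tau\cap\Phi^+$ with the following property. The orbits with involution $\tau$ contained in $\ol{\calO'}$ are exactly the orbits $Bwux_R$, where $w$ is an element of the Weyl group of $\Phi^\tau$ whose inversions in $\Phi^\tau$ all belong to $N$.
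\end{teo}

Here is the plan of the paper. Section \ref{sez:roots} contains two lemmas on orthogonal roots, and Section \ref{sez:par} deals with the parametrization of the orbits. In Section \ref{sez:schubert} we find the orbits contained in $\ol{BaB}zK/K$. Theorems \ref{teo:A}, \ref{teo:B} and \ref{teo:C} are proved in Sections \ref{sez:main}, \ref{sez:wond} and \ref{sez:convex} respectively.

\subsection{Notation and preliminaries}
We fix a scalar product on the rational characters of $T$ which is invariant under $W$ and $\vt$. An element of $W$ and a representative of it in $N_G(T)$ are denoted by the same letter. The inversion set of $w$ is $\Phi^+(w)=\{\alpha\in\Phi^+:w\alpha<0\}$. If $s$ is a simple reflection and $sw<w$, the lifting property \cite[Proposition 2.2.7]{BB} gives
\begin{equation}\label{eq:lifting}
y\leq w\quad\Longleftrightarrow\quad\min(y,sy)\leq sw .
\end{equation}
The Demazure product is characterized by $\ol{ByB}\cdot\ol{BwB}=\ol{B(y*w)B}$.

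For $I\subset\Delta$, let $P_I\supset B$ be the corresponding parabolic subgroup and $P_I^-$ its opposite. Set $L_I=P_I\cap P_I^-$ and $B_I=B\cap L_I$. Let $\Phi_I$ and $W_I$ be the root system and the Weyl group of $L_I$, and let $W^I$ be the set of minimal representatives of $W/W_I$. We write $P_\alpha$ for $P_{\{\alpha\}}$.

For $\gamma\in\Phi$, let $\gog_\gamma$ be the root space and $U_\gamma=\{u_\gamma(t)\}$ the root subgroup, and let $G_\gamma$ be the group generated by $U_\gamma$ and $U_{-\gamma}$. We normalize the $u_\gamma$ so that $u_{-\gamma}(t)u_\gamma(-t^{-1})u_{-\gamma}(t)$ represents $s_\gamma$, and we set
\[
c_\gamma=u_{-\gamma}(-\tfrac12)\,u_\gamma(1),\qquad n_\gamma=u_{-\gamma}(-\tfrac12)\,u_\gamma(2)\,u_{-\gamma}(-\tfrac12).
\]

We will use the following standard facts (see \cite{Ri,Sp1}). The torus $T_K=(T^\vt)^0$ is a maximal torus of $K$, and its centralizer in $G$ is $T$. If $B'$ is a $\vt$-stable Borel subgroup, then $B'K$ is closed in $G$. If $H\subset G$ is a closed $\vt$-stable subgroup, then $\Lie(H^\vt)=\Lie(H)^\vt$.

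\section{Some remarks on orthogonal roots}\label{sez:roots}

Linked roots never occur inside an abelian nilradical, but we cannot avoid them here (see Remark \ref{oss:Sp4}). We collect what we need about them.

\begin{lem}\label{lem:linked}
Let $R$ be a set of pairwise orthogonal roots.
\begin{enumerate}[\indent i)]
\item Every root in $\mZ R$ has the form $\pm\gamma$ with $\gamma\in R$, or $\pm\gamma\pm\delta$ with $\gamma,\delta\in R$ linked.
\item If $\gamma,\delta$ are linked, then $\delta+\gamma$ and $\delta-\gamma$ are orthogonal roots, and neither is linked to any root.
\item If two distinct roots $\delta,\delta'\in R$ are linked to $\gamma\in R$, then they are linked to each other.
\end{enumerate}
\end{lem}

\begin{proof}
i). Let $\eta=\sum_{\gamma\in R}m_\gamma\gamma$ be a root which is not in $\pm R$. If $m_\gamma\neq0$, then $\langle\eta,\gamma^\vee\rangle=2m_\gamma$ is a nonzero even Cartan integer. Hence $m_\gamma=\pm1$ and $\|\eta\|^2=2\|\gamma\|^2$. It follows that exactly two coefficients are nonzero. Their signs can be changed by reflections, so the two roots are linked.

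ii). We have $\delta-\gamma=s_\gamma(\delta+\gamma)$, and the computation in i) gives $\|\gamma\|^2=\|\delta\|^2=\frac12\|\delta\pm\gamma\|^2$. Thus $\delta+\gamma$ and $\delta-\gamma$ are orthogonal. They are long in their irreducible component, whereas a root which is linked to another one is short.

iii). The distinct roots $\gamma+\delta$ and $\gamma+\delta'$ have positive scalar product, so $\delta-\delta'$ is a root.
\end{proof}

\begin{lem}\label{lem:signs}
Let $\gamma,\delta$ be orthogonal roots.
\begin{enumerate}[\indent i)]
\item The element $n_\gamma$ acts on $\gog_\delta$ by $-1$ if $\gamma,\delta$ are linked, and by $1$ otherwise.
\item Suppose that $\gamma,\delta$ are linked and imaginary, and that exactly one of them is compact. Then $\delta+\gamma$ and $\delta-\gamma$ are noncompact.
\end{enumerate}
\end{lem}

\begin{proof}
If the roots are not linked, then $G_\gamma$ acts trivially on $\gog_\delta$. If they are linked, then $\gog_{\delta-\gamma}\oplus\gog_\delta\oplus\gog_{\delta+\gamma}$ is a $G_\gamma$-module of highest weight $2$. As $\car\Bbbk\neq2$, it is the adjoint module. This gives i), and it shows that $[\gog_{\pm\gamma},\gog_\delta]=\gog_{\delta\pm\gamma}$. Since $\vt$ acts by the same sign on $\gog_\gamma$ and $\gog_{-\gamma}$, we get ii).
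\end{proof}

\section{Parametrization of the $B$-orbits in $G/K$}\label{sez:par}

The results of this section are essentially known \cite{Ma1,Sp1}. We give proofs because we need them for sequences of roots which are not strongly orthogonal.

For $p=gK\in X$, set $K_p=gKg^{-1}$ and $\vt_p=\Int(g)\,\vt\,\Int(g)^{-1}$. We say that $p$ is \emph{standard} if $\vt_p(T)=T$, and we then denote by $\tau_p$ the involution induced on the characters of $T$. Imaginary, compact and noncompact roots \emph{for $p$} are defined by using $\vt_p$ in place of $\vt$. If $p$ is standard and $w\in W$, then $wp$ is standard and $\tau_{wp}=w\tau_pw^{-1}$. Moreover $w$ carries the compact and the noncompact roots for $p$ to those for $wp$.

If $S=(\gamma_1,\dots,\gamma_r)$ is a Cayley sequence, we set
\[
c_S=c_{\gamma_r}\cdots c_{\gamma_1},\qquad x_S=c_SK\in X .
\]
The parity condition on $S$ is the usual rule for the change of compactness under a Cayley transform, see \cite[Proposition 6.72]{Kn}.

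\begin{lem}\label{lem:cayley}
Let $S$ be a Cayley sequence. Then $x_S$ is standard and $\tau_{x_S}=\tau_S$. A rational character is fixed by $\tau_S$ if and only if it is fixed by $\vt$ and orthogonal to $S$. A root $\gamma$ is noncompact imaginary for $x_S$ if and only if $(S,\gamma)$ is a Cayley sequence.
\end{lem}

\begin{proof}
The involution $\tau_S$ equals $-1$ on $\mQ S$ and agrees with $\vt$ on the orthogonal complement. This gives the description of its fixed vectors.

We prove the other claims by induction on the length of $S$. Assume them for $S$, and let $(S,\gamma)$ be a Cayley sequence. Then $\gamma$ is noncompact for $p=x_S$, so that $\vt_p(u_{\pm\gamma}(t))=u_{\pm\gamma}(-t)$. Therefore $c_\gamma\vt_p(c_\gamma)^{-1}=n_\gamma$, and $\vt_{c_\gamma p}=\Int(n_\gamma)\,\vt_p$. The claims for $(S,\gamma)$ now follow from Lemma \ref{lem:signs} i).
\end{proof}

\begin{prp}\label{prp:equiv}
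Let $u,v\in W$ and let $R,S$ be Cayley sequences. Then $Bux_R=Bvx_S$ if and only if there is $k\in W_K$ such that $k(\mQ R)=\mQ S$ and $u\in vW_Sk$. In particular, $Bvx_S$ depends only on $v$ and $\mQ S$.
\end{prp}

\begin{proof}
We identify the $B$-orbit of $gK$ with the $K$-conjugacy class of the Borel subgroup $g^{-1}Bg$. Let $T_S$ be the identity component of $T_K\cap\bigcap_{\gamma\in S}\ker\gamma$. By Lemma \ref{lem:cayley}, it is the largest subtorus of $T$ fixed pointwise by $\vt_{x_S}$. Its centralizer $L_S$ is a $\vt$-stable Levi subgroup with root system $\Phi_S$, and $c_S\in L_S$. Set $K_S=(K\cap L_S)^0$.

Let $F(v,S)$ be the $L_S$-conjugacy class of $v^{-1}Bv$. It is isomorphic to the flag variety of $L_S$, and its $T$-fixed points are the groups $w^{-1}Bw$ with $w\in vW_S$. It contains $B'=(vc_S)^{-1}B\,vc_S$.

The maximal torus $T'=c_S^{-1}Tc_S$ of $B'$ is $\vt$-stable, the identity component of $(T')^\vt$ is $T_S$, and $\vt$ acts by $-1$ on the roots of $(L_S,T')$. Hence $B'\cap L_S$ and $\vt(B')\cap L_S$ are opposite Borel subgroups of $L_S$. This has two consequences. First, $\Lie(L_S)=\Lie(K_S)+\Lie(B'\cap L_S)$, so the $K_S$-orbit of $B'$ is open in $F(v,S)$. Second, a torus of $K\cap B'$ containing $T_S$ lies in $L_S\cap B'\cap\vt(B')=T'$, so $T_S$ is a maximal torus of $K\cap B'$. The same holds for $B''=(uc_R)^{-1}B\,uc_R$, with $F(u,R)$ and $T_R$.

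Let $k$ be as in the statement. A representative of $k$ in $K$ conjugates $T_R$ to $T_S$, and it carries $F(u,R)$ onto $F(uk^{-1},S)=F(v,S)$. Thus the $K$-orbits of $B'$ and $B''$ both contain a dense open subset of $F(v,S)$, and they coincide.

Conversely, let $h\in K$ conjugate $B''$ to $B'$. After multiplying $h$ on the left by an element of $K\cap B'$, we may assume that $hT_Rh^{-1}=T_S$. Then $h$ carries $F(u,R)$ onto $F(v,S)$. The last two properties are preserved if we multiply $h$ on the left by an element of $K_S$. Since $hT_Kh^{-1}$ and $T_K$ are maximal tori of $K_S$, we may therefore assume that $h$ normalizes $T_K$, hence also $T$. Let $k\in W_K$ be the class of $h$. The space $\mQ S$ consists of the $\vt$-fixed rational characters which vanish on $T_S$, and similarly for $R$, so $k(\mQ R)=\mQ S$. Comparing $T$-fixed points, we get $uk^{-1}\in vW_S$.
\end{proof}

That every orbit has the form $Bvx_S$ will be recovered in Corollary \ref{cor:all}.

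\subsection{Springer's involution and split parabolic subgroups}
By \cite[Theorem 4.2]{Sp1}, every $B$-orbit in $X$ contains a standard point $p$, and $\tau_p$ depends only on the orbit. We call it the \emph{involution} of the orbit. We say that an involution $\tau$ \emph{splits} a subset $I\subset\Delta$ if it maps $\Phi^+\smallsetminus\Phi_I$ onto its negative. Let $V_I$ be the set of the $B$-orbits in $X$ whose involution splits $I$.

\begin{lem}\label{lem:split}
Let $p$ be a standard point such that $\tau_p$ splits $I$. Then $P_Ip$ is open in $X$, and $V_I$ is the set of the $B$-orbits contained in it. The map $B_Ilp\mapsto Blp$, for $l\in L_I$, is an order isomorphism from the $B_I$-orbits in the symmetric variety $L_Ip$ onto $V_I$, and it preserves involutions.
\end{lem}

\begin{proof}
We have $\vt_p(P_I)=P_I^-$. Hence $\gog=\Lie(P_I)+\Lie(K_p)$, and $P_Ip$ is open. Moreover $K_p\cap P_I=K_p\cap L_I$. The double cosets of $P_I$ under $B$ and $K_p\cap L_I$ are the inverse images of the double cosets of $L_I$ under $B_I$ and $K_p\cap L_I$. So the map is an order isomorphism onto the set of $B$-orbits in $P_Ip$.

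A standard point $q$ of $L_Ip$ is standard in $X$ with the same involution, and $\vt_q(P_I)=P_I^-$. Thus all the $B$-orbits in $P_Ip$ belong to $V_I$. Conversely, an element of $V_I$ is contained in an open $P_I$-orbit, which must be $P_Ip$.
\end{proof}

\section{Schubert varieties, and the action of the minimal parabolic subgroups}\label{sez:schubert}

Consider any $G$-variety with finitely many $B$-orbits. If $Z$ is a closed $B$-stable subset and $\alpha\in\Delta$, then $P_\alpha Z$ is closed. Given a $B$-orbit $\calO$, let $m_\alpha\calO$ be the dense $B$-orbit in $P_\alpha\calO$. More generally, for $w\in W$, let $m(w)\calO$ be the dense $B$-orbit in the closed set $\ol{BwB}\cdot\ol{\calO}$. Then $m(s_\alpha)=m_\alpha$ and $m(y)m(w)=m(y*w)$.

\begin{lem}\label{lem:two}
Suppose that $P_\alpha\calO=\calO\cup m_\alpha\calO$. Then, for every $B$-orbit $\calO'$, we have $\calO\leq\calO'$ if and only if $m_\alpha\calO\leq m_\alpha\calO'$.
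\end{lem}

\begin{proof}
The closure of $m_\alpha\calO'$ is $P_\alpha\ol{\calO'}$. It contains $m_\alpha\calO$ if and only if $\ol{\calO'}$ meets $P_\alpha\calO$. Since $\calO\leq m_\alpha\calO$, this happens if and only if $\ol{\calO'}$ contains $\calO$.
\end{proof}

In the case of $X$ the operators $m_\alpha$ are described as follows.

\begin{lem}[{\cite[\S4.3]{RS1}}]\label{lem:RS}
Let $p\in X$ be a standard point and let $\alpha\in\Delta$.
\begin{enumerate}[\indent i)]
\item If $\tau_p\alpha<0$, or if $\alpha$ is compact imaginary for $p$, then $Bp$ is dense in $P_\alpha p$.
\item If $\tau_p\alpha>0$ and $\tau_p\alpha\neq\alpha$, then $P_\alpha p=Bp\sqcup Bs_\alpha p$, and $Bs_\alpha p$ is the dense orbit.
\item If $\alpha$ is noncompact imaginary for $p$, then $P_\alpha p$ is the union of $Bp$, of $Bs_\alpha p$ and of the dense orbit.
\end{enumerate}
\end{lem}

In \cite{RS1} it is assumed that $K=G^\vt$. However, the statements are read off from the action of $(K_p\cap P_\alpha)^0$ on the line $B\backslash P_\alpha$, so they hold for every $K$.

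For $z\in W^\vt$ and $a\in W$, set
\[
Y(z,a)=\ol{BaB}\,zK/K .
\]
The Borel subgroup $z^{-1}Bz$ is $\vt$-stable, so $Y(z,1)$ is a closed $B$-orbit. Therefore $Y(z,a)$ is closed for all $a$.

\begin{prp}\label{prp:suff}
If $(u,R)$ is $z$-admissible, then $Bux_R\subset Y(z,uz^{-1})$.
\end{prp}

\begin{proof}
Write $R=(\gamma_1,\dots,\gamma_r)$, and express the roots in $\mZ R$ in this basis. For $1\leq i\leq r+1$, let $U_i$ be the group generated by the root subgroups $U_\eta$ with $\eta\in\mZ R$, such that the last nonzero coordinate of $\eta$ is positive and has index at least $i$. Thus $U_{r+1}$ is trivial. By the commutator relations, $G_{\gamma_i}$ normalizes $U_{i+1}$. By Lemma \ref{lem:linked} i), the roots which define $U_1$ are the $\gamma_j$, and the $\gamma_j\pm\gamma_i$ with $i<j$ and $\gamma_i,\gamma_j$ linked. Admissibility therefore gives $U_1\subset z^{-1}Bz$.

Since $u\gamma_i<0$, we have $BuU_{-\gamma_i}T=Bu$. As $U_{-\gamma_i}TU_{\gamma_i}$ is dense in $TG_{\gamma_i}$, it follows that $BuG_{\gamma_i}\subset\ol{BuU_{\gamma_i}}$. Hence
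\[
BuU_{i+1}G_{\gamma_i}=BuG_{\gamma_i}U_{i+1}\subset\ol{BuU_i}.
\]
By descending induction on $i$ we get $BuG_{\gamma_r}\cdots G_{\gamma_i}\subset\ol{BuU_i}$. In particular $uc_R\in\ol{BuU_1}\subset\ol{Buz^{-1}B}\,z$.
\end{proof}

\begin{teo}\label{teo:schubert}
Let $z\in W^\vt$ and $a\in W$. Then $Y(z,a)$ is the union of the orbits $Bux_R$, where $(u,R)$ is $z$-admissible and $uz^{-1}\leq a$.
\end{teo}

\begin{proof}
These orbits are contained in $Y(z,a)$ by Proposition \ref{prp:suff}. For the converse we use induction on the length of $a$. If $a=1$, the pair $(z,\varnothing)$ represents the only orbit. Otherwise let $\alpha\in\Delta$ be such that $a'=s_\alpha a<a$, so that $Y(z,a)=P_\alpha Y(z,a')$. Let $\calO\subset Y(z,a)$ be a $B$-orbit. By induction we may assume that $\calO\not\subset Y(z,a')$.

Again by induction, there is a $z$-admissible pair $(u,R)$ with $uz^{-1}\leq a'$ such that $\calO\subset P_\alpha p$, where $p=ux_R$. The closed set $Y(z,a')$ contains $Bp$ but not $\calO$, so $Bp$ is not dense in $P_\alpha p$. Thus we are in case ii) or iii) of Lemma \ref{lem:RS}. In particular $\tau_p\alpha\neq-\alpha$, hence $-\alpha\notin u(R)$. It follows that $(s_\alpha u,R)$ is also $z$-admissible. By \eqref{eq:lifting} we have $s_\alpha uz^{-1}\leq a$, so we are done if $\calO=Bs_\alpha p$.

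In the remaining case $\alpha$ is noncompact imaginary for $p$, hence also for $s_\alpha p$, and $\calO$ is dense in $P_\alpha p$. Replace $u$ by $s_\alpha u$ if necessary, so that the root $\gamma=-u^{-1}\alpha$ satisfies $z\gamma>0$. The pair $(u,R)$ is still $z$-admissible, and $uz^{-1}\leq a$. By Lemma \ref{lem:cayley}, $R_1=(R,\gamma)$ is a Cayley sequence. The standard point $ux_{R_1}=(uc_\gamma u^{-1})\,ux_R$ lies in $P_\alpha p$, and its involution sends $\alpha$ to $-\alpha$. Thus Lemma \ref{lem:RS} i) gives
\[
\calO=Bux_{R_1}.
\]

If $\gamma$ is linked to no root of $R$, then $(u,R_1)$ is $z$-admissible. Otherwise let $\delta$ be the last root of $R$ which is linked to $\gamma$. By Lemma \ref{lem:linked} iii), a root $\delta'\neq\delta$ of $R$ is linked to $\gamma$ if and only if it is linked to $\delta$. Every such root precedes $\delta$, so $z(\delta-\delta')>0$. If $z(\gamma-\delta)>0$, it follows that $z(\gamma-\delta')>0$ for all these roots, and again $(u,R_1)$ is $z$-admissible.

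Suppose finally that $z(\delta-\gamma)>0$. Let $R_2$ be obtained from $R$ by deleting $\delta$ and appending $\delta+\gamma$ and $\delta-\gamma$. We claim that $R_2$ is a Cayley sequence. Deleting $\delta$ affects none of the parity conditions, because no later root of $R$ is linked to $\delta$. In $R_1$, the root $\gamma$ is linked to exactly one more of its predecessors than $\delta$ is. So exactly one of $\gamma,\delta$ is compact, and $\delta\pm\gamma$ are noncompact by Lemma \ref{lem:signs} ii). They are orthogonal to the remaining roots of $R$, and by Lemma \ref{lem:linked} ii) they are orthogonal to each other and linked to no root. This proves the claim.

We have $z(\delta\pm\gamma)>0$ and $u(\delta\pm\gamma)=u\delta\mp\alpha$. Both the latter roots are negative, because $\alpha$ is simple and $u\delta$ is a negative root different from $-\alpha$. Therefore $(u,R_2)$ is $z$-admissible. Since $\mQ R_2=\mQ R_1$, Proposition \ref{prp:equiv} gives $\calO=Bux_{R_2}$.
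\end{proof}

Taking for $a$ the longest element of $W$, we obtain the following.

\begin{cor}\label{cor:all}
For every $z\in W^\vt$, every $B$-orbit in $X$ is represented by a $z$-admissible pair.
\end{cor}

\begin{oss}\label{oss:Sp4}
Theorem \ref{teo:schubert} fails if only strongly orthogonal roots are allowed. Let $X=\mathrm{Sp}_4/\mathrm{GL}_2$, and choose $B$ so that the short simple root $\alpha_1$ and the long simple root $\alpha_2$ are both noncompact. Then $R=(\alpha_1,\alpha_1+\alpha_2)$ is a Cayley sequence. For $a=s_1s_2s_1$ the pair $(a,R)$ is $1$-admissible, so $Y(1,a)$ contains an orbit with involution $-1$. But the only strongly orthogonal pair of positive roots is $\{\alpha_2,2\alpha_1+\alpha_2\}$, and it is not contained in $\Phi^+(u)$ for any $u\leq a$.
\end{oss}

\section{The Bruhat order on symmetric varieties}\label{sez:main}

Let $v\in W$, let $S$ be a Cayley sequence and set $\beta=v^{-1}\rho+\tau_Sv^{-1}\rho$. By Lemma \ref{lem:cayley}, $\beta$ is fixed by $\vt$ and orthogonal to $S$. The shortest element $z$ such that $z\beta$ is dominant is unique, so it commutes with $\vt$. The stabilizer of $z\beta$ equals $W_I$ for some $I\subset\Delta$. Hence $v\Stab_W(\beta)z^{-1}=vz^{-1}W_I$ has a unique longest element $a$, and the Schubert datum $(z,a)$ is well defined.

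\begin{prp}\label{prp:dense}
We have $\ol{Bvx_S}=Y(z,a)$.
\end{prp}

\begin{proof}
Set $p=x_S$ and $Q=z^{-1}P_Iz$, and let $\goq=\Lie(Q)$. The roots of $Q$ are those $\alpha$ with $(\alpha,\beta)\geq0$. Thus $Q$ is $\vt_p$-stable and contains $c_S$. Set $H=Q\cap v^{-1}Bv$.

Let $\alpha$ be a root of $Q$ such that $v\alpha<0$. Since
\[
(v\alpha,\rho)+(v\tau_S\alpha,\rho)=(\alpha,\beta)\geq0,
\]
we have $v\tau_S\alpha>0$, so that $\tau_S\alpha$ is a root of $H$. Writing $e\in\gog_\alpha$ as $(e+\vt_pe)-\vt_pe$, we see that $\goq=\goq^{\vt_p}+\Lie(H)$. Therefore $Hp$ is dense in $Qp=QK/K$. It follows that $Bvx_S=BvHp$ is dense in
\[
BvQK/K=Bvz^{-1}P_I\,zK/K .
\]
The closure of $Bvz^{-1}P_I$ is $\ol{BaB}$, and $Y(z,a)$ is closed. This proves the claim.
\end{proof}

\begin{teo}\label{teo:main}
Let $(z,a)$ be the Schubert datum of $(v,S)$. A $B$-orbit $\calO$ is contained in $\ol{Bvx_S}$ if and only if $\calO=Bux_R$ for a $z$-admissible pair $(u,R)$ such that $uz^{-1}\leq a$.
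\end{teo}

\begin{proof}
Combine Proposition \ref{prp:dense} with Theorem \ref{teo:schubert}.
\end{proof}

\begin{cor}\label{cor:ADE}
Suppose that $\Phi$ is simply laced, and let $(z,a)$ be the Schubert datum of $(v,S)$. Let $u\in W$ and let $R$ be a Cayley sequence. Then $Bux_R\subset\ol{Bvx_S}$ if and only if there exist $w\in W_R$ and $k\in W_K$ such that $uw\sigma_{R'}kz^{-1}\leq a$ for all $R'\subset R$.
\end{cor}

\begin{proof}
There are no linked roots, so we may regard Cayley sequences as sets. Let $R_1$ be one with $\mQ R_1=\mQ R$. We claim that some element of $W_K\cap W_R$ maps $R_1$ into $\pm R$. Suppose that $\gamma\in R_1$ is not in $\pm R$. There is $\delta\in\pm R$ with $\langle\gamma,\delta^\vee\rangle=1$, and $\delta\notin\pm R_1$. Then $\gamma-\delta$ is a compact root in $\mQ R$, so its reflection belongs to $W_K\cap W_R$. This reflection sends $\gamma$ to $\delta$ and fixes the roots of $R_1\cap\pm R$. The claim follows by induction.

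By the claim and Proposition \ref{prp:equiv}, the pairs representing $Bux_R$ are the pairs $(uwk,R_1)$, where $w\in W_R$, $k\in W_K$, and $R_1$ is obtained from $k^{-1}R$ by changing signs. Fix $w$ and $k$, and choose the signs so that $z(R_1)\subset\Phi^+$. Exactly one element $u_1$ of the form $uw\sigma_{R'}k$, with $R'\subset R$, makes all the roots of $R_1$ negative. The orthogonal roots $z(R_1)$ are then inversions of $u_1z^{-1}$, so $u_1z^{-1}$ is the greatest of the elements $uw\sigma_{R'}kz^{-1}$. The pairs $(u_1,R_1)$ obtained in this way are exactly the $z$-admissible pairs representing $Bux_R$, and Theorem \ref{teo:main} applies.
\end{proof}

\section{The Bruhat order on wonderful compactifications}\label{sez:wond}

In this section $G$ is adjoint and $K=G^\vt$. Let $p$ be a standard point of the open $B$-orbit of $X$. The letters $I,I',J$ will denote subsets of $\Delta$ which are split by $\tau_p$. Let $\lambda_J$ be the sum of the fundamental coweights of the simple roots not in $J$.

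We recall the structure of the wonderful compactification $\ol X$ from \cite{DP} and \cite[\S3]{DS}. It is a smooth projective $G$-variety containing $X$ as an open subset. It has points $p_I$, with $p_\Delta=p$, which satisfy the following.
\begin{enumerate}[\indent a)]
\item The points $p_I$ represent the $G$-orbits, and $p_J\in\ol{Gp_I}$ if and only if $J\subset I$. In that case $p_J=\lim_{t\to0}\lambda_J(t)p_I$.
\item The stabilizer of $p_I$ is generated by the unipotent radical of $P_I^-$, the center of $L_I$, and $K_p\cap L_I$.
\item The union of the orbits $Bp_I$ is open in $\ol X$.
\end{enumerate}

By b) there is a fibration $Gp_I\to G/P_I^-$ with fiber $L_Ip_I$. The center of $L_I$ lies in $B_I$, so Lemma \ref{lem:split} shows that
\begin{equation}\label{eq:fiber}
B_Ilp_I\longmapsto Blp\qquad(l\in L_I)
\end{equation}
is an order isomorphism from the $B_I$-orbits in the fiber onto $V_I$. For $w\in W^I$, the group $w^{-1}Bw\cap P_I^-$ acts on the fiber through $B_I$. Therefore the $B$-orbits in $\ol X$ are listed without repetition as
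\[
[I,w,\calO]=Bwlp_I,\qquad w\in W^I,\quad\calO=Blp\in V_I,\quad l\in L_I .
\]

\begin{lem}\label{lem:action}
Let $w\in W^I$, $\calO\in V_I$ and $\alpha\in\Delta$. Exactly one of the following holds.
\begin{enumerate}[\indent i)]
\item We have $s_\alpha w<w$. Then $m_\alpha[I,w,\calO]=[I,s_\alpha w,\calO]$, and these two orbits fill $P_\alpha[I,w,\calO]$.
\item We have $s_\alpha w>w$ and $s_\alpha w\in W^I$. Then $m_\alpha[I,w,\calO]=[I,w,\calO]$.
\item We have $s_\alpha w=ws_{\alpha'}$ with $\alpha'\in I$. Then $m_\alpha[I,w,\calO]=[I,w,m_{\alpha'}\calO]$.
\end{enumerate}
\end{lem}

\begin{proof}
The trichotomy is a standard property of $W^I$. In case i), $w^{-1}\alpha$ is a root of the unipotent radical of $P_I^-$, so $U_\alpha$ fixes $wlp_I$. Since $P_\alpha=B\cup Bs_\alpha U_\alpha$, there are two $B$-orbits in $P_\alpha wlp_I$. The dense one lies over the larger cell, which is $Bs_\alpha wP_I^-/P_I^-$. Case ii) follows from i) applied to $s_\alpha w$. In case iii) we have $P_\alpha wlp_I=BwG_{\alpha'}lp_I$, and the claim follows from \eqref{eq:fiber}.
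\end{proof}

\begin{lem}\label{lem:move}
Let $w\in W^I$, $\calO\in V_I$ and $w'\in W$, and write $m(w'^{-1})[I,w,\calO]=[I,w_1,\calO_1]$. Then $w_1=1$ if and only if $w\leq w'$. In this case the set $E(w,w')=\{y\in W_I:wy\leq w'\}$ has a greatest element $d$, and $\calO_1=m(d^{-1})\calO$.
\end{lem}

\begin{proof}
The set $E(w,w')$ is a lower ideal of $W_I$, and it is nonempty if and only if $w\leq w'$. We use induction on the length of $w'$, the case $w'=1$ being clear. Write $w'=s_\alpha w''$ with $w''<w'$, so that $m(w'^{-1})=m(w''^{-1})m_\alpha$.

We apply \eqref{eq:lifting} in the three cases of Lemma \ref{lem:action}. In case i) we get $E(w,w')=E(s_\alpha w,w'')$, and in case ii) we get $E(w,w')=E(w,w'')$. In both cases the claim follows by induction. In case iii), $y\in E(w,w')$ if and only if $\min(y,s_{\alpha'}y)\in E(w,w'')$. So the two sets are nonempty at the same time, and if $d''$ is the greatest element of $E(w,w'')$, then $d=s_{\alpha'}*d''$ is the greatest element of $E(w,w')$. We conclude by induction, since $m(d^{-1})=m(d''^{-1})m_{\alpha'}$.
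\end{proof}

\begin{lem}\label{lem:base}
We have $[J,1,\calO']\leq[I,w_1,\calO_1]$ if and only if $J\subset I$, $w_1=1$ and $\calO'\leq\calO_1$.
\end{lem}

\begin{proof}
By a) we may assume that $J\subset I$. Write $\calO'=Bl'p$ with $l'\in L_J$. Suppose that $w_1=1$ and $\calO'\leq\calO_1$. By \eqref{eq:fiber}, the closure of $[I,1,\calO_1]$ contains $l'p_I$. Hence it contains $\lim_{t\to0}\lambda_J(t)l'p_I=l'p_J$.

For the converse, consider $\Omega=\bigcup_{I'\supset J}P_Jp_{I'}$. This is a $B$-stable neighbourhood of $[J,1,\calO']$, open by a) and c). So it contains $[I,w_1,\calO_1]$, which must then lie in $P_Jp_I$. It follows that $w_1=1$ and $\calO_1=Bl_1p$ with $l_1\in L_J$.

For $x\in\Omega$ set $\pi(x)=\lim_{t\to0}\lambda_J(t)x$. If $n$ is in the unipotent radical of $P_J$ and $l\in L_J$, then $\pi(nlp_{I'})=lp_J$. Thus $\pi$ takes its values in a single component of the fixed locus of $\lambda_J$, and it is a morphism by \cite{Bi}. It maps $[J,1,\calO']$ onto $B_Jl'p_J$ and $[I,1,\calO_1]$ onto $B_Jl_1p_J$. Hence $l'p_J\in\ol{B_Jl_1p_J}$, and \eqref{eq:fiber} gives $\calO'\leq\calO_1$.
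\end{proof}

\begin{teo}\label{teo:wond}
Let $[J,w',\calO']$ and $[I,w,\calO]$ be $B$-orbits in $\ol X$. Write $\calO=Bvx_S$ and let $(z,a)$ be the Schubert datum of $(v,S)$. Then $[J,w',\calO']\leq[I,w,\calO]$ if and only if $J\subset I$, $w\leq w'$, and $\calO'=Bux_R$ for a $z$-admissible pair $(u,R)$ with $uz^{-1}\leq d^{-1}*a$. Here $d$ is the greatest element of $\{y\in W_I:wy\leq w'\}$.
\end{teo}

\begin{proof}
Apply Lemmas \ref{lem:action} i) and \ref{lem:two} along a reduced expression of $w'$. The inequality becomes
\[
[J,1,\calO']\leq m(w'^{-1})[I,w,\calO].
\]
By Lemmas \ref{lem:move} and \ref{lem:base}, this holds if and only if $J\subset I$, $w\leq w'$ and $\calO'\leq m(d^{-1})\calO$. By Proposition \ref{prp:dense}, the closure of $m(d^{-1})\calO$ is $Y(z,d^{-1}*a)$. We conclude by Theorem \ref{teo:schubert}.
\end{proof}

\section{The orbits with a given involution}\label{sez:convex}

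We return to an arbitrary pair $(G,K)$. We first prove Theorem \ref{teo:C} in a special case, and then reduce to it.

Suppose that $K$ is connected and that $\vt$ fixes every root. Then $W^\vt=W$, and $W_K$ is generated by the reflections in the compact roots. The set
\[
D=\{w\in W:\Phi^+(w)\text{ contains no compact root}\}
\]
is a system of representatives of $W/W_K$. By Corollary \ref{cor:all} and Proposition \ref{prp:equiv}, the orbits with involution $\vt$ are the orbits $BwK/K$ with $w\in D$.

We identify $w\in W$ with the image of the dominant chamber under $w^{-1}$. The simple roots of this chamber are the roots $w^{-1}\alpha$ with $\alpha\in\Delta$. We call \emph{vertices} of the chamber the images $w^{-1}\omega_\alpha$ of the fundamental weights. The chambers in $D$ are those contained in the open convex cone $\mathcal D$ defined by the positive compact roots.

\begin{lem}\label{lem:vertex}
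Let $\gamma$ be a noncompact root. All the chambers in $D$ for which $\gamma$ is a simple root have the same vertex outside the hyperplane $\gamma^\perp$.
\end{lem}

\begin{proof}
Two such chambers have facets whose relative interiors lie in the convex set $\gamma^\perp\cap\mathcal D$. Join them by a generic segment. Wherever the segment passes from one facet to the next, the roots orthogonal to that point form a system of rank two with no compact root. An irreducible system of rank two contains a compact root, because the sum of its simple roots is compact if neither of them is. So the system is $\{\pm\gamma,\pm\delta\}$ with $\delta\perp\gamma$.

Near that point there are two chambers on the positive side of $\gamma^\perp$, and they are adjacent along $\delta^\perp$. In each of them, the vertex outside $\gamma^\perp$ lies on $\delta^\perp$. It is therefore common to both.
\end{proof}

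\begin{prp}\label{prp:closed}
Suppose that $K$ is connected and that $\vt$ fixes every root. Let $\calO'$ be an orbit whose closure contains $BK/K$, and set $C=\{w\in D:BwK/K\leq\calO'\}$. Then there is a set $N$ of positive noncompact roots such that $C=\{w\in W:\Phi^+(w)\subset N\}$.
\end{prp}

\begin{proof}
By Proposition \ref{prp:dense} we can write $\ol{\calO'}=Y(z,a)$. This variety does not change if $z$ varies in $zW_K$, so we may assume that $z\in D$. By Theorem \ref{teo:schubert} and Proposition \ref{prp:equiv}, an element $w\in D$ lies in $C$ if and only if $wkz^{-1}\leq a$ for some $k\in W_K$. If $k\neq1$, there is a compact root $\gamma>0$ with $wk\gamma<0$. Since $z\gamma>0$, we get $wks_\gamma z^{-1}<wkz^{-1}$. So $wz^{-1}$ is the least element of $wW_Kz^{-1}$, and
\begin{equation}\label{eq:closed}
C=\{w\in D:wz^{-1}\leq a\}.
\end{equation}

We draw two consequences. First, if $w\in C$, a minimal gallery from $z$ to $w$ stays in $D$ by convexity, and it stays in $C$ by the subword property. Thus any two chambers of $C$ are joined by a gallery in $C$. Second, recall Deodhar's criterion \cite[Theorem 2.6.1]{BB}: an inequality holds in $W$ if and only if it holds modulo every maximal parabolic subgroup. We apply it to $zw^{-1}\leq a^{-1}$. The class of $zw^{-1}$ modulo the stabilizer of $\omega_\alpha$ is determined by the vertex $w^{-1}\omega_\alpha$. Hence a chamber of $D$ lies in $C$ as soon as each of its vertices is a vertex of some chamber of $C$.

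Set $N=\bigcup_{w\in C}\Phi^+(w)$, and suppose that $\Phi^+(w)\subset N$ but $w\notin C$. Then $w\in D$. A minimal gallery from $1$ to $w$ passes at some point from a chamber $w_1\in C$ to a chamber $w_2\in D\smallsetminus C$. Let $\gamma$ be the simple root of $w_2$ which defines the wall between them. Then $-\gamma\in\Phi^+(w)\subset N$, so $C$ has chambers on both sides of $\gamma^\perp$. A gallery in $C$ joining two of them contains a chamber $w_3$ for which $\gamma$ is simple. By Lemma \ref{lem:vertex}, the vertex of $w_2$ outside $\gamma^\perp$ is a vertex of $w_3$. The other vertices of $w_2$ are vertices of $w_1$. Hence $w_2\in C$, a contradiction.
\end{proof}

\begin{teo}\label{teo:convex}
Let $(G,K)$ be arbitrary, let $p$ be a standard point and suppose that $Bp\leq\calO'$. Set $\tau=\tau_p$ and let $W(\Phi^\tau)$ be the Weyl group of $\Phi^\tau=\{\alpha\in\Phi:\tau\alpha=\alpha\}$. Then there is a set $N$ of positive roots, noncompact imaginary for $p$, such that the orbits with involution $\tau$ contained in $\ol{\calO'}$ are exactly the orbits
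\[
Bwp,\qquad w\in W(\Phi^\tau),\quad\Phi^+(w)\cap\Phi^\tau\subset N .
\]
\end{teo}

\begin{proof}
Suppose that $\tau\alpha>0$ and $\tau\alpha\neq\alpha$ for some $\alpha\in\Delta$. By Lemma \ref{lem:RS} ii), the map $Bq\mapsto m_\alpha(Bq)=Bs_\alpha q$, for $q$ standard, is a bijection from the orbits with involution $\tau$ to those with involution $s_\alpha\tau s_\alpha$. By Lemma \ref{lem:two}, $Bq\leq\calO'$ if and only if $Bs_\alpha q\leq m_\alpha\calO'$. Moreover $s_\alpha$ preserves the positivity of the roots of $\Phi^\tau$. So the theorem for $(p,\calO')$ follows from the theorem for $(s_\alpha p,m_\alpha\calO')$. By induction on the codimension of $Bp$, we may assume that every simple root is either fixed or made negative by $\tau$.

Set $J=\Delta\cap\Phi^\tau$. Then $\tau$ sends each simple root outside $J$ to a negative root outside $\Phi_J$. Therefore $\tau$ splits $J$, and $\Phi^\tau=\Phi_J$. All the orbits with involution $\tau$ belong to $V_J$. So does $\calO'$, since its closure meets the open set $P_Jp$. By Lemma \ref{lem:split} we may replace $X$ by $L_Jp$. In other words, we may assume that $p$ is the base point and that $\vt$ fixes every root.

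The finite covering $G/K^0\to G/K$ is open and closed, and it preserves the involutions of the orbits. Since it is open, some orbit above $\calO'$ has the base point in its closure. Since it is closed, it maps this closure onto $\ol{\calO'}$. The theorem now follows from Proposition \ref{prp:closed}.
\end{proof}

\begin{oss}
The proof also shows how to compare two orbits $\calO,\calO'$ without searching among admissible pairs. One applies to both the same operators $m_\alpha$, chosen by looking only at the involution of $\calO$. If $\calO'$ does not arrive in $V_J$, then $\calO\not\leq\calO'$. Otherwise one is left with a single inequality \eqref{eq:closed} in $W_J$ for each orbit above $\calO$ in the final covering.
\end{oss}

\subsection{An example: the case of $\mathbf{SO_7}$}\label{ex:SO7}
Write the involution of an orbit $\calO$ as $\varphi(\calO)\vt$, with $\varphi(\calO)\in W$. The main theorem of \cite{GM} shows that the closed orbits below a given orbit of a Hermitian symmetric variety form an interval, whose endpoints are given by the two projections of $X$. Its criterion can therefore be restated as follows: $\calO\leq\calO'$ if and only if $\varphi(\calO)\leq\varphi(\calO')$ and every closed orbit below $\calO$ is below $\calO'$. We use Theorem \ref{teo:main} to show that this statement fails for $G=\mathrm{SO}_7$ and $K=\mathrm S(\mathrm O_3\times\mathrm O_4)$.

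The simple roots are $\ve_1-\ve_2$, $\ve_2-\ve_3$ and $\ve_3$, and we choose $B$ so that they are all noncompact. Then $W_K$ is the stabilizer of $\{\pm\ve_2\}$. There are three closed orbits $Z_1,Z_2,Z_3$, where $Z_j=BuK/K$ for any $u$ with $u\ve_2=\pm\ve_j$. Take $S=(\ve_1)$, and set
\[
\calO_1=Bx_S,\qquad\calO_2=Bs_2x_S .
\]
Then $\varphi(\calO_1)=\varphi(\calO_2)=s_{\ve_1}$. Since $2\rho=(5,3,1)$, the Schubert data are as follows.
\[
\begin{array}{c|c|c|c|c}
&\beta&z&a&z\ve_2\\ \hline
\calO_1&(0,3,1)&s_2s_1&s_1s_2s_3&\ve_1\\
\calO_2&(0,1,3)&s_1s_2s_1&s_1s_2s_3&\ve_2
\end{array}
\]
As $y$ runs over the elements below $s_1s_2s_3$, the vector $y\ve_1$ takes the values $\ve_1,\ve_2$, and $y\ve_2$ takes the values $\ve_1,\ve_2,\ve_3$. Setting $u=yz$, we see that the closed orbits below $\calO_1$ are $Z_1$ and $Z_2$, whereas all three lie below $\calO_2$. In particular $\calO_1\neq\calO_2$, and the Hermitian criterion would predict that $\calO_1\leq\calO_2$.

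Now let $z$ be the element attached to $\calO_2$, and let $(yz,R)$ be a $z$-admissible pair with $y\leq s_1s_2s_3$ whose orbit has involution $s_{\ve_1}$. Then $R$ consists of a single root $\gamma$, and $y$ sends the positive root $z\gamma$ to $-\ve_1$. This forces $y=s_1s_2s_3$ and $z\gamma=\ve_3$. Hence $\calO_2$ is the only orbit with involution $s_{\ve_1}$ in its closure, and $\calO_1\not\leq\calO_2$.

\begin{thebibliography}{GiM}

\bibitem[BCJ]{BCJ} S.~Banerjee, M.~B.~Can and M.~Joyce, \emph{Combinatorial models for the variety of complete quadrics}, arXiv:1610.02698.

\bibitem[Bi]{Bi} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem[Br]{Br} M.~Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. \textbf{76} (2001), 263--299.

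\bibitem[CFG]{CFG} P.-E.~Chaput, L.~Fresse and T.~Gobet, \emph{Parametrization, structure and Bruhat order of certain spherical quotients}, arXiv:2001.04411.

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties}, in: Invariant theory (Montecatini, 1982), Lecture Notes in Math. 996, Springer, 1983, 1--44.

\bibitem[DS]{DS} C.~De Concini and T.~A.~Springer, \emph{Compactification of symmetric varieties}, Transform. Groups \textbf{4} (1999), 273--300.

\bibitem[EL]{EL} S.~Evens and J.-H.~Lu, \emph{On some invariants of orbits in the flag variety under a symmetric subgroup}, arXiv:1104.2640.

\bibitem[GM]{GM} J.~Gandini and A.~Maffei, \emph{The Bruhat order on Hermitian symmetric varieties and on abelian nilradicals}, arXiv:1708.05523.

\bibitem[GiM]{GiM} S.~Gindikin and T.~Matsuki, \emph{A remark on Schubert cells and duality of orbits on flag manifolds}, arXiv:math/0208071.

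\bibitem[Kn]{Kn} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, second edition, Progr. Math. 140, Birkh\"auser, 2002.

\bibitem[Ma1]{Ma1} T.~Matsuki, \emph{The orbits of affine symmetric spaces under the action of minimal parabolic subgroups}, J. Math. Soc. Japan \textbf{31} (1979), 331--357.

\bibitem[Ma2]{Ma2} T.~Matsuki, \emph{Closure relations for orbits on affine symmetric spaces under the action of minimal parabolic subgroups}, Adv. Stud. Pure Math. \textbf{14} (1988), 541--559.

\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{Orbits, invariants, and representations associated to involutions of reductive groups}, Invent. Math. \textbf{66} (1982), 287--312.

\bibitem[RS1]{RS1} R.~W.~Richardson and T.~A.~Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990), 389--436.

\bibitem[RS2]{RS2} R.~W.~Richardson and T.~A.~Springer, \emph{Combinatorics and geometry of $K$-orbits on the flag manifold}, Contemp. Math. \textbf{153} (1993), 109--142.

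\bibitem[RS3]{RS3} R.~W.~Richardson and T.~A.~Springer, \emph{Complements to ``The Bruhat order on symmetric varieties''}, Geom. Dedicata \textbf{49} (1994), 231--238.

\bibitem[Sp1]{Sp1} T.~A.~Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. \textbf{6} (1985), 525--543.

\bibitem[Sp2]{Sp2} T.~A.~Springer, \emph{Intersection cohomology of $B\times B$-orbit closures in group compactifications}, J. Algebra \textbf{258} (2002), 71--111.

\bibitem[Sp3]{Sp3} T.~A.~Springer, \emph{Combinatorics of $B$-orbits in a wonderful compactification}, in: Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004, 99--117.

\bibitem[Vo]{Vo} D.~A.~Vogan, \emph{Representations of real reductive Lie groups}, Progr. Math. 15, Birkh\"auser, 1981.

\bibitem[Wy]{Wy} B.~J.~Wyser, \emph{The Bruhat order on clans}, arXiv:1510.01900.

\bibitem[Ye]{Ye} W.~L.~Yee, \emph{Simplifying and unifying Bruhat order for $B\backslash G/B$, $P\backslash G/B$, $K\backslash G/B$, and $K\backslash G/P$}, arXiv:1107.0518.

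\end{thebibliography}

\end{document}
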